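# A short proof of the nonexistence of Levi-flat hypersurfaces in $\mathbb{CP}^n$, $n\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that $\mathbb{CP}^n$ contains no compact $C^2$ Levi-flat hypersurface when $n\ge3$. The proof studies the distance between two points of one leaf, and uses only linear algebra, Taylor's formula and compactness to show that every leaf is compact. It applies to any compact lamination by complex manifolds of dimension greater than $n/2$, with no transverse regularity beyond continuity. The case $n=2$, which Cao, Shaw and Wang also stated but whose proof has an acknowledged gap, is not proved here.

## Introduction

The purpose of this paper is to give a short proof of the following theorem.

**Theorem 1.** *If $n\ge3$, then $\mathbb{CP}^n$ contains no compact Levi-flat real hypersurface of class $C^2$. More generally, a compact subset of $\mathbb{CP}^n$ laminated by complex manifolds of dimension $k>n/2$ consists of a single compact leaf.*

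Hypersurfaces are understood to have no boundary. Laminations are defined in Section 3.

Cao, Shaw and Wang [CSW, Theorem 1] state the first assertion for hypersurfaces of class $C^{2,\alpha}$ and all $n\ge2$. Theorem 1 needs less smoothness, but **it falls short of their statement because it omits $n=2$**. Their argument does not establish that case either. It depends on a Liouville theorem, Proposition 4.5 of the 2003 preprint. The proof of that proposition reflects an $L^2$ holomorphic form across the boundary and takes $\bar\partial$ of the result to be in $L^2$, although no bound on first derivatives is available. Cao and Shaw [CS, Introduction] later recorded that only the case $n\ge3$, in class $C^{2,\alpha}$, had been proved. The survey [Sh] lists the case $n=2$ as open even for real analytic hypersurfaces, and we know of no later solution.

For $n\ge3$, the real analytic case is due to Lins Neto [LN]. His arguments use the solution of the Levi problem together with either the Baum–Bott formula or Haefliger's theorem on analytic foliations. Siu [Si] proved the smooth case. The smoothness required was lowered in [CSW] and [IM], and Lipschitz hypersurfaces were treated in [CS]. These proofs in finite smoothness solve a $\bar\partial$-equation with boundary estimates in order to contradict the positivity of the normal bundle. In [CSW] this takes Sobolev estimates for the $\bar\partial$-Neumann operator, a $\bar\partial$-closed extension theorem, and a transverse regularity argument.

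We use none of these tools, and the complement of the hypersurface plays no role. Instead we show directly that every leaf is compact, so that two distinct leaves would have to meet. Only the following property of a leaf is needed. Let $B$ be the open unit ball of $\mathbb C^k$.

**Definition 0.1.** Let $L$ be a connected complex manifold of dimension $k$. A holomorphic immersion $f:L\to\mathbb{CP}^n$ is *uniform* if there is a family $\mathcal K$ of injective holomorphic immersions $B\to\mathbb{CP}^n$, compact under locally uniform convergence, with the following property. For each $x\in L$ there is a biholomorphism $\chi_x$ of $B$ onto an open subset of $L$ such that $\chi_x(0)=x$ and $f\circ\chi_x\in\mathcal K$.

**Theorem 2.** *If $f:L\to\mathbb{CP}^n$ is a uniform immersion and $2\dim L>n$, then $L$ is compact and $f$ is injective.*

To prove this, we show that the pairs $(x,y)\in L\times L$ with $d(f(x),f(y))\le\epsilon$ form a connected set, where $d$ is the Fubini–Study distance. For small $\epsilon$, the pairs that are also close within $L$ form an open and closed part of this set. Hence $L$ never returns close to itself, and it must be compact.

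For compact $L$, Theorem 2 is a well-known consequence of the Fulton–Hansen connectedness theorem [FH], and the open-and-closed argument is modelled on theirs. Lemma 1.1 below is a form of a classical index estimate that goes back to Frankel [Fr] and Barth [Ba]; see also [SW] and [FMR]. Our proof of it in homogeneous coordinates is in the spirit of Deligne's treatment of the connectedness theorem [FL]. Raising a level in finitely many steps, as in Proposition 2.2, is familiar from Andreotti–Grauert [AG].

The closest earlier work on Levi-flat submanifolds is that of Ni and Wolfson [NW]. They derive a Lefschetz theorem from such an index estimate, and obtain nonexistence in the real analytic case. What is new here, as far as we know, is the connectedness theorem for a possibly noncompact leaf, with the elementary deformation of Lemma 2.1 in place of Morse theory. This is what makes transverse regularity unnecessary.

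Theorem 2 fails for curves in $\mathbb{CP}^2$. The normalization of a nodal cubic is a uniform immersion that is not injective, and the universal covering of a smooth cubic is a uniform immersion of $\mathbb C$. The case $n=2$ therefore needs a further idea.

Section 1 contains the only computation. Theorem 2 is proved in Section 2, and Theorem 1 is deduced from it in Section 3.

## 1. The distance between two points of $\mathbb{CP}^n$

Normalize the Fubini–Study metric so that $\cos d([z],[w])=|\langle z,w\rangle|/(|z||w|)$, and set
$$
u([z],[w])=\frac1{\sin^2 d([z],[w])}=\frac{|z|^2|w|^2}{|z|^2|w|^2-|\langle z,w\rangle|^2}\in[1,\infty]. \tag{1.1}
$$
The function $1/u$ is smooth on $\mathbb{CP}^n\times\mathbb{CP}^n$. We have $u=\infty$ exactly on the diagonal, and $u=1$ exactly when $z\perp w$.

**Lemma 1.1.** *Let $F$ be a holomorphic immersion of a neighborhood of $0\in\mathbb C^m$ into $\mathbb{CP}^n\times\mathbb{CP}^n$. Suppose that $m>n$ and $1<u(F(0))<\infty$. Then the real Hessian of $u\circ F$ at $0$ is positive definite on some real $2$-plane.*

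*Proof.* Write $F(0)=([z],[w])$. Since $\langle z,w\rangle\ne0$, we may rescale $z$ to be the orthogonal projection of $w$ onto $\mathbb Cz$. Then $v=w-z$ is orthogonal to $z$, and $v\neq0$ because $[z]\ne[w]$. For $\zeta\in\mathbb C^{n+1}$ near $z$, put
$$
G(\zeta)=([\zeta],[\zeta+v]),
$$
so that $G(z)=F(0)$. The denominator in (1.1) is a Gram determinant, so it takes the same value at $(\zeta,\zeta+v)$ as at $(\zeta,v)$. Therefore
$$
u(G(\zeta))=\frac{|\zeta|^2|\zeta+v|^2}{|\zeta|^2|v|^2-|\langle\zeta,v\rangle|^2}\ \ge\ \frac{|\zeta+v|^2}{|v|^2}, \tag{1.2}
$$
with equality at $\zeta=z$.

The right side of (1.2) is strictly plurisubharmonic, so the Levi form of $u\circ G$ is positive definite at $z$. Levi forms commute with holomorphic pullback. Hence $dG_z$ is injective, and the Levi form of $u$ is positive definite on its image. This image has dimension $n+1$, so it meets the image of $dF_0$ in complex dimension at least $(n+1)+m-2n\ge2$.

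Thus the Levi form of $u\circ F$ at $0$ is positive definite on a complex $2$-plane $V\subset\mathbb C^m$. In terms of the real Hessian $H$ of $u\circ F$ at $0$, this says that
$$
H(\xi,\xi)+H(i\xi,i\xi)>0,\qquad 0\ne\xi\in V. \tag{1.3}
$$
Split $V$ into real subspaces $V_+\oplus V_-$, with $H$ positive definite on $V_+$ and $H\le0$ on $V_-$. By (1.3), $V_-\cap iV_-=0$. Hence $\dim_{\mathbb R}V_-\le2$ and $\dim_{\mathbb R}V_+\ge2$. ∎

## 2. Connectedness for uniform immersions in $\mathbb{CP}^n$

Throughout this section, $f:L\to\mathbb{CP}^n$ is a uniform immersion and $k=\dim L>n/2$.

Give $L$ the pulled-back Riemannian metric, with distance $d_L$. Give $P=L\times L$ the product metric, with distance $d_P$. For $p=(x,y)\in P$, we write $\chi_p=\chi_x\times\chi_y$ and abbreviate $u(f(x),f(y))$ to $u(p)$.

Locally uniform convergence of holomorphic maps implies that of all their derivatives. Since $\mathcal K$ is compact, there is therefore $A\ge1$ such that
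$$
A^{-1}|\xi|\le|d\varphi_\zeta(\xi)|\le A|\xi|,\qquad \varphi\in\mathcal K,\quad |\zeta|\le\tfrac12,\quad \xi\in\mathbb C^k .
$$
In particular, a path from $x$ of length less than $1/(2A)$ cannot leave $\chi_x(\frac12B)$. It follows that
$$
\begin{aligned}
|\zeta|\le\tfrac12\ &\Longrightarrow\ d_L(x,\chi_x(\zeta))\le A|\zeta|,\\
d_L(x,y)<\tfrac1{2A}\ &\Longrightarrow\ y=\chi_x(\zeta)\ \text{ with }\ |\zeta|\le A\,d_L(x,y).
\end{aligned} \tag{2.1}
$$
The same two statements hold for $P$, $d_P$ and $\chi_p$.

**Lemma 2.1.** *Let $1<a<b<\infty$. There are $r,\eta>0$ such that the following hold for every $p\in P$ with $u(p)\ge a$.*

*(1) There is $p'\in P$ with $d_P(p,p')\le r$ and $u(p')\ge\min\{u(p)+\eta,\,b\}$.*

*(2) If $d_P(p,q)\le3r$, then $p$ and $q$ are joined by a path in $P$ on which $u\ge\min\{u(p),u(q),b\}$.*

*Proof.* The function $1/u$ is Lipschitz on $P$. So for all sufficiently small $r$, the inequality $u(p)>2b$ implies that $u\ge b$ on the open ball of radius $4r$ about $p$. This ball is path connected, so both assertions hold for such $p$, with $p'=p$. We may therefore assume that $a\le u(p)\le2b$.

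The maps $F=\varphi\times\psi$ with $\varphi,\psi\in\mathcal K$ and $a\le u(F(0))\le2b$ form a compact family. Lemma 1.1, with $m=2k$, gives a real $2$-plane for each member. The Hessian remains positive definite on that plane for all nearby members and at all points near $0$. Passing to a finite subcover, we obtain constants $0<\rho\le\frac14$ and $\kappa,C>0$, independent of $p$, with the following property. The function $h=u\circ\chi_p$ is smooth on $\{|\zeta|\le2\rho\}$, and there is a real $2$-plane $E_p\subset\mathbb C^{2k}$ such that on this ball
$$
|dh|\le C,\qquad \partial_e^2h\ge2\kappa\quad\text{for all unit vectors } e\in E_p .
$$
For such $e$, Taylor's formula gives
$$
h(\zeta+te)\ge h(\zeta)+\kappa t^2\qquad\text{if } |\zeta|\le\rho,\quad 0\le t\le\rho,\quad dh_\zeta(e)\ge0. \tag{2.2}
$$

Decrease $r$, independently of $p$, so that $3Ar\le\min\{\rho,\kappa\rho^2/C\}$, and put $\eta=\kappa r^2/A^2$. Since $E_p$ has dimension two, it contains a unit vector $e$ with
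$$
dh_0(e)=0 .
$$
By (2.1) and (2.2), the point $p'=\chi_p(re/A)$ satisfies (1).

For (2), use (2.1) to write $q=\chi_p(\zeta)$ with $|\zeta|\le3Ar$. Replacing $e$ by $-e$ if necessary, we have $dh_\zeta(e)\ge0$, and still $dh_0(e)=0$. Consider the polygonal path
$$
0\ \longrightarrow\ \rho e\ \longrightarrow\ \zeta+\rho e\ \longrightarrow\ \zeta ,
$$
which stays in the closed ball of radius $2\rho$. By (2.2), $h\ge h(0)$ on the first segment and $h\ge h(\zeta)$ on the third. On the second segment,
$$
h\ \ge\ h(\rho e)-C|\zeta|\ \ge\ h(0)+\kappa\rho^2-3ACr\ \ge\ h(0).
$$
The image of this path under $\chi_p$ proves (2). ∎

**Proposition 2.2.** *For $1<b<\infty$, the set $P_b=\{p\in P: u(p)\ge b\}$ is path connected.*

*Proof.* The diagonal of $P$ is path connected and lies in $P_b$. It is therefore enough to join a given $(x,y)\in P_b$ to $(x,x)$ within $P_b$.

The points $y'\in L$ with $f(y')\perp f(x)$ form the preimage of a hyperplane. This is an analytic subset of $L$ containing neither $x$ nor $y$, so its complement is connected. Keeping the first coordinate equal to $x$, we obtain a path from $(x,x)$ to $(x,y)$ on which $u>1$. By compactness, this path lies in $P_a$ for some $1<a<b$. Let $r$ and $\eta$ be given by Lemma 2.1 for these $a$ and $b$.

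Suppose that the two points are joined by a path in $P_c$, where $a\le c<b$, and put $c'=\min\{c+\eta,b\}$. Choose points
$$
(x,x)=p_0,\ p_1,\ \dots,\ p_N=(x,y)
$$
on the path with $d_P(p_j,p_{j+1})\le r$. Put $p_0'=p_0$ and $p_N'=p_N$, and choose the remaining $p_j'$ by Lemma 2.1(1). All the $p_j'$ lie in $P_{c'}$, and $d_P(p_j',p_{j+1}')\le3r$. By Lemma 2.1(2), consecutive points $p_j'$ are joined in $P_{c'}$. Hence $(x,x)$ and $(x,y)$ are joined in $P_{c'}$.

Since $\eta$ does not depend on $c$, finitely many such steps lead from $a$ to $b$. ∎

*Proof of Theorem 2.* Put $s=1/(4A)$. If $d_L(x,y)=s$, then (2.1) gives $y=\chi_x(\zeta)$ with $s/A\le|\zeta|\le\frac14$. The family $\mathcal K$ is compact and its members are injective. So there is $0<\epsilon<\pi/2$ such that
$$
d(\varphi(0),\varphi(\zeta))>\epsilon,\qquad \varphi\in\mathcal K,\quad s/A\le|\zeta|\le\tfrac14 .
$$
Let $b=1/\sin^2\epsilon$, so that $P_b=\{(x,y): d(f(x),f(y))\le\epsilon\}$. On $P_b$, the continuous function $d_L$ omits the value $s$ and vanishes along the diagonal. By Proposition 2.2, $d_L<s$ on all of $P_b$. Together with (2.1), this gives
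$$
d(f(x),f(y))\le\epsilon\ \Longrightarrow\ y\in\chi_x(\tfrac14\overline B). \tag{2.3}
$$

Since each $f\circ\chi_x$ is injective, (2.3) shows that $f$ is injective. Since $\mathbb{CP}^n$ is compact, finitely many balls of radius $\epsilon$, centered at points $f(x_1),\dots,f(x_l)$, cover $f(L)$. By (2.3), $L$ is the union of the compact sets $\chi_{x_j}(\frac14\overline B)$, $1\le j\le l$. ∎

## 3. Proof of Theorem 1

A nonempty compact set $M\subset\mathbb{CP}^n$ is *laminated by complex manifolds of dimension $k$* if two conditions hold.

1. $M$ is a disjoint union of connected, injectively immersed complex $k$-manifolds, called leaves.
2. Each point of $M$ has a neighborhood in $M$ of the form $\Phi(B\times T)$. Here $T$ is a compact metric space, $\Phi:2B\times T\to M$ is continuous, and each $\Phi(\cdot,t)$ is a biholomorphism of $2B$ onto an open subset of a leaf.

We recall why a compact $C^2$ Levi-flat hypersurface $M$ is laminated, with $k=n-1$. The distribution $TM\cap J(TM)$ is of class $C^1$, and it is involutive because the Levi form vanishes. By the Frobenius theorem it defines a $C^1$ foliation. The leaves have complex tangent spaces, so they are complex manifolds.

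Near a point of $M$, choose holomorphic coordinates $(z',z_n)$ centered there, with the leaf tangent to $\{z_n=0\}$. Let $t$ be the transverse coordinate of a foliation chart. Then $(z',t)$ is a $C^1$ coordinate system on $M$, with inverse
$$
\Phi(z',t)=(z',g(z',t)). \tag{3.1}
$$
Each $g(\cdot,t)$ is holomorphic, because its graph is a complex manifold. Rescaling $z'$ and restricting $t$ to a compact interval gives condition 2. The Lipschitz Levi-flat hypersurfaces of [CS] also have charts of the form (3.1), so they are covered as well.

*Proof of Theorem 1.* Let $M$ be laminated by complex manifolds of dimension $k>n/2$. Cover $M$ by finitely many sets $\Phi_j(B\times T_j)$ as in condition 2. Let $\mathcal K$ consist of the maps
$$
B\ni\zeta\longmapsto\Phi_j(\zeta_0+\zeta,t),\qquad \zeta_0\in\overline B,\quad t\in T_j .
$$
These are injective holomorphic immersions, and they depend continuously on $(\zeta_0,t)$. Hence $\mathcal K$ is compact, and the inclusion of each leaf is a uniform immersion.

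By Theorem 2, each leaf is a compact complex submanifold of $\mathbb{CP}^n$, and so is algebraic by Chow's theorem. Two subvarieties of $\mathbb{CP}^n$ whose dimensions add up to at least $n$ have a common point. Since distinct leaves are disjoint, $M$ has only one leaf.

Finally, suppose that $M$ is a compact $C^2$ Levi-flat hypersurface and $n\ge3$. Then $k=n-1>n/2$, so $M$ is a compact submanifold of real dimension $2n-2$. This contradicts $\dim_{\mathbb R}M=2n-1$. ∎
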